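\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pe}{\mathbb P}
\newcommand{\At}{\mathbb A}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathfrak B}
\newcommand{\leqsb}{\leq_{\hat B}}
\newcommand{\leqgb}{\leq_{G}}
\DeclareMathOperator{\BCT}{BCT}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
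\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}

\title{Geometric Bruhat order on periodic (0,1)-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torus fixed points of a Cherkis bow variety of affine type A are labelled by periodic $(0,1)$-matrices. We prove that their attracting order is generated by $2\times 2$ interchanges, for every generic stability condition and every generic cocharacter. This extends a theorem of Botta, Foster and Rim\'anyi from finite to affine type, proves that 3d mirror symmetry reverses the order, and determines the order for cyclic quiver varieties. The proof rests on a reduction to codimension one deformations that applies to every conical symplectic resolution with isolated fixed points.
\end{abstract}

\maketitle

\section{Introduction}

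Let $\DD$ be a brane diagram, that is, an arrangement of NS5 and D5 branes on a line or on a circle, with multiplicities on the segments between them. It defines a smooth symplectic variety $X(\DD)$ with a torus action, the Cherkis bow variety of finite or affine type A \cite{Cherkis,NT}. The fixed points are labelled by a finite set $\BCT(\DD)$ of 01 matrices, with one row for each NS5 brane and one column for each D5 brane. On a line these are the matrices with prescribed row and column sums. On a circle one lifts the branes to the universal cover, and the matrices become infinite and periodic \cite{NakSatake,GR}.

A generic cocharacter orders the fixed points: a point lies below $f$ if it can be reached from $f$ by repeatedly passing to the closure of an attracting set. Following \cite{BFR}, we call this the \emph{geometric Bruhat order}. Botta, Foster and Rim\'anyi \cite{BFR} proved that in finite type, for the standard stability condition, it is the secondary Bruhat order of \cite{BD}. That order is generated by the interchanges
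\[
L_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\longrightarrow\begin{pmatrix}1&0\\0&1\end{pmatrix}=I_2
\]
performed in any two rows and any two columns.

The affine type contains the Hilbert schemes of points of $\C^2$, the Gieseker spaces, and all cyclic quiver varieties. For the Hilbert scheme the answer is the dominance order, see \cite{NakJack}. For its $\Z/\ell$-fixed components, Gordon \cite{Gordon} bounded the geometric order by the dominance order, see also \cite{Prz}. For Gieseker spaces, Korb \cite{Korb} placed it between two different combinatorial orders. For general affine bow varieties, Lyu and Rim\'anyi \cite{LR} recently constructed a function that increases along the order of a variety and decreases along the order of its 3d mirror. They state as a conjecture that the two orders are exactly opposite.

\smallskip

We determine the order for all bow varieties and all chambers.

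\begin{thmx}\label{thm:A}
Let $\DD$ be a brane diagram of finite or affine type. For every generic stability condition $\theta$ and every generic cocharacter $\sigma$, the geometric Bruhat order on $\BCT(\DD)$ is generated by the interchanges $L_2\to I_2$. Here the rows are ordered by $\theta$, the columns are ordered by $\sigma$, and in affine type an interchange is performed together with all of its translates.
\end{thmx}

The conjectured order reversal follows at once. For cyclic quiver varieties the order is generated by moving rim hooks. We deduce that Korb's lower bound is the exact answer, and that Gordon's bound is in general strict for every $\ell\geq2$.

The two proofs in \cite{BFR} use the classification of invariant curves \cite{FS} and an embedding into the cotangent bundle of a flag variety. We use neither, and the finite type theorem is recovered as a special case. Our tool is the following statement, which is not specific to type A. In it $\Stab$ denotes the cohomological stable envelope of \cite{MO}.

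\begin{thmx}\label{thm:B}
Let $X$ be a bow variety, or a conical symplectic resolution with a Hamiltonian torus action commuting with the conical one. Fix a cocharacter with finitely many fixed points.
\begin{enumerate}
\item Every relation of the geometric order on a fiber of the deformation of $X$ holds on $X$. Every cover relation on $X$ holds on all fibers over some subvariety of codimension at most one in the base.
\item The geometric order is the transitive closure of the relation $\Stab(f)|_g\neq0$. Thus it is the weakest order for which stable envelopes are triangular.
\end{enumerate}
\end{thmx}

Reduction to codimension one deformations is familiar from quantum cohomology \cite{BMO,MO}. It applies to the order because, in the total space of the deformation, an attracting set is an affine variety, so its boundary is a divisor. For bow varieties this lets us erase NS5 branes, while passing to fixed loci of subtori lets us erase D5 branes, as in \cite{BFR}. What remains is $T^*\Pe^1$ or a Hilbert scheme.

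After setting up the combinatorics and the geometry, we prove the general statements in Section~\ref{sec:order} and Theorem~\ref{thm:A} in Section~\ref{sec:proof}. The consequences are in Section~\ref{sec:cons}.

\section{Combinatorial Bruhat orders}

\subsection{Brane diagrams and their tables}

A \emph{brane diagram} $\DD$ is a line carrying a discrete set of NS5 branes (denoted $Z$) and D5 branes (denoted $E$), with a multiplicity $d_x\in\N=\{0,1,\ldots\}$ on each segment $x$. The segments to the left and right of a brane are marked by the superscripts $-$ and $+$. We consider two kinds of diagrams.
\begin{itemize}
\item \emph{Finite type}: there are finitely many branes, and the two unbounded segments have multiplicity $0$. We put $T=\mathrm{id}$. Branes separated by zero multiplicities may be added or removed at the two ends without any effect, and we tacitly allow infinitely many of them.
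\item \emph{Affine type}: the diagram is invariant under a given translation $T$ to the right, with $m\geq1$ orbits of NS5 branes and $n\geq1$ orbits of D5 branes. This is a circular diagram, unrolled.
\end{itemize}

A \emph{tie diagram} is a $T$-invariant set of pairs $(Z,E)$, called ties, such that every segment $x$ lies between the ends of exactly $d_x$ ties. Its \emph{table} is the 01 matrix $M$ with $M_{Z,E}=1$ if either $(Z,E)$ is a tie and $Z$ is left of $E$, or $(Z,E)$ is not a tie and $Z$ is right of $E$. The finite set of tables is $\BCT(\DD)$. In finite type it consists of all 01 matrices with certain row and column sums, as in \cite{BFR}.

Let $d^E_x(M)$ be the number of ties that end at $E$ and cover $x$. These numbers determine $M$. If column $E$ of $M-M'$ has sum zero, then following the jumps of $d_x^E$ from left to right gives
\begin{equation}\label{eq:jump}
d^E_x(M)-d^E_x(M')=\sum_{Z\text{ left of }x}(M-M')_{Z,E}.
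\end{equation}

\subsection{The secondary Bruhat order}

A function $\theta$ on the NS5 branes is \emph{quasi-periodic} if $\theta_{TZ}-\theta_Z$ does not depend on $Z$, and similarly for D5 branes. In the whole paper we fix injective, quasi-periodic, integer valued functions $\theta$ on the NS5 branes and $\sigma$ on the D5 branes.

For $Z_1\neq Z_2$ and $E_1\neq E_2$, consider the matrix with $L_2-I_2$ in rows $(Z_1,Z_2)$ and columns $(E_1,E_2)$, and zeros elsewhere. Let $R$ be the sum of its distinct $T$-translates. If $M\in\BCT(\DD)$ and $M-R$ is a 01 matrix, then $M-R\in\BCT(\DD)$ by \eqref{eq:jump}.

\begin{definition}
The step from $M$ to $M-R$ is an \emph{interchange} if $\theta_{Z_1}<\theta_{Z_2}$ and $\sigma_{E_1}<\sigma_{E_2}$. We write $M'\leqsb M$ if a sequence of interchanges leads from $M$ to $M'$, and call $\leqsb$ the \emph{secondary Bruhat order}.
\end{definition}

Put $w_Z=\theta_{Z'}-\theta_Z$, where $Z'$ is the next NS5 brane to the right of $Z$, and $w_Z=0$ if there is none. The subscript $Z/T$ indicates a fixed set of representatives of the $T$-orbits. The \emph{height} of a table is
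\[
H(M)=\sum_{Z/T}w_Z\sum_E\sigma_E\,d^E_{Z^+}(M).
\]
By \eqref{eq:jump} the following difference telescopes:
\begin{equation}\label{eq:height}
H(M)-H(M-R)=(\theta_{Z_2}-\theta_{Z_1})(\sigma_{E_2}-\sigma_{E_1}).
\end{equation}
Hence interchanges are exactly the steps $M\to M\pm R$ that lower the height, and $\leqsb$ is a partial order.

\begin{example}\label{ex:partitions}
Let $\DD$ be affine with $d_{E^-}=d_{E^+}$ for all $E$. Given $E$, number the NS5 branes by $\Z$ so that $E$ lies between $-1$ and $0$. The zeros of column $E$, called beads, form the set $\{\lambda_k-k:k\geq1\}$ for a unique partition $\lambda$. If $x$ lies between the NS5 branes $c-1$ and $c$, then $d_x^E$ is the number of boxes of $\lambda$ of content $c$. The \emph{residue} of such a box is the $T$-orbit of this gap between NS5 branes. Thus $\BCT(\DD)$ is the set of $n$-tuples of partitions with a prescribed number of boxes of each residue.

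Moving a bead adds or removes a rim hook. So the steps $M\to M\pm R$ are the \emph{rim hook moves}: remove a rim hook, and attach elsewhere a rim hook with the same length and the same residue of its lowest box.

If $n=1$, such a move shifts two beads by the same amount in opposite directions, so the two partitions are comparable in the dominance order. If in addition $\theta$ is an arithmetic progression, then $H$ is an affine function of the sum of the contents, with nonzero slope. In particular $H$ is then strictly monotone for dominance.
\end{example}

\subsection{Subdiagrams}\label{sec:sub}

Let $K$ be a set of NS5 branes that is either $T$-invariant, or finite and disjoint from its other translates. For $M\in\BCT(\DD)$, let $M_K$ be the submatrix of the rows in $K$. Erase the other NS5 branes together with their ties, and count the remaining ties over each segment. We obtain a diagram $\DD_K$, depending on $M$, with $M_K\in\BCT(\DD_K)$. It is of finite type if $K$ is finite, and of affine type otherwise. We equip it with the restrictions of $\theta$ and $\sigma$. Interchanges of $M_K$, repeated periodically, are the same as interchanges of $M$ with both rows in $K$. The same notation and remarks apply to a set $K$ of D5 branes and to columns.

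\section{Bow varieties}

\subsection{Bow varieties and their deformations}

Let $\BB$ be the vector space of quasi-periodic complex functions $\nu$ on the NS5 branes, and write $\delta=\nu_{TZ}-\nu_Z$. A \emph{representation} at $\nu\in\BB$ consists of vector spaces $V_x$ of dimension $d_x$, endomorphisms $B_x$ of $V_x$, and maps
\begin{gather*}
A_E:V_{E^+}\to V_{E^-},\qquad a_E:\C\to V_{E^-},\qquad b_E:V_{E^+}\to\C,\\
C_Z:V_{Z^+}\to V_{Z^-},\qquad D_Z:V_{Z^-}\to V_{Z^+}.
\end{gather*}
They are subject to the equations
\begin{equation}\label{eq:moment}
B_{E^-}A_E-A_EB_{E^+}+a_Eb_E=0,\quad B_{Z^-}=\nu_Z-C_ZD_Z,\quad B_{Z^+}=\nu_Z-D_ZC_Z
\end{equation}
and to the conditions
\begin{itemize}
\item[(S1)] no nonzero $B$-invariant subspace of $V_{E^+}$ is killed by both $A_E$ and $b_E$;
\item[(S2)] no proper $B$-invariant subspace of $V_{E^-}$ contains the images of $A_E$ and $a_E$.
\end{itemize}
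In affine type the data also include isomorphisms $\phi:V_x\to V_{Tx}$ that carry $A,a,b,C,D$ to their translates and $B_x+\delta$ to $B_{Tx}$. Identifying the spaces by $\phi$ gives the usual data on the circle.

A collection of subspaces of the $V_x$ is \emph{invariant} if it is preserved by $A,B,C,D$, and by $\phi$ in affine type. A collection of spaces $S_x$ is \emph{balanced} if $\dim S_{E^-}=\dim S_{E^+}$ for all $E$, and then we put $\theta(S)=\sum_{Z/T}w_Z\dim S_{Z^+}$. The representation is \emph{stable} if
\begin{itemize}
\item[(i)] $\theta(S)>0$ for all nonzero balanced invariant $S$ killed by all $b_E$;
\item[(ii)] $\theta(V/U)<0$ for all proper invariant $U$ that contain the images of all $a_E$ and have a balanced quotient.
\end{itemize}
Note that $A_E$ is automatically injective on $S$ by (S1), and surjective on $V/U$ by (S2).

This is the numerical criterion of \cite[Prop.~2.8]{NT} for GIT stability, and the weak inequalities define semistability. The two notions agree because $\theta$ is injective. Indeed, as in \cite[Thm.~2.8]{Nak94}, a case of equality produces a stable representation of a deformed preprojective algebra of finite or affine type A on which $\theta$ vanishes. Its dimension vector is a root, whereas the values of $\theta$ on roots are differences $\theta_Z-\theta_{Z'}$ with $Z\neq Z'$. The standard stability condition, used in \cite{BFR,GR,LR}, is given by any $\theta$ that increases from left to right.

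The torus $\At$ consists of the $\Cs$-valued functions $u$ on the D5 branes for which $t=u_{TE}/u_E$ does not depend on $E$. It acts by
\[
a_E\mapsto u_E^{-1}a_E,\qquad b_E\mapsto u_Eb_E,\qquad \phi\mapsto t^{-1}\phi .
\]
We regard $\sigma$ as the cocharacter $z\mapsto(z^{\sigma_E})$ of $\At$. A further factor $\Cs_\hbar$ scales $B$, $C$, $b$ and $\nu$. We use the following results of Nakajima and Takayama \cite[\S\S2, 3, 5]{NT}, \cite{Takayama}.
\begin{itemize}
\item[(B1)] Stable representations have no automorphisms. Their isomorphism classes form a variety $\XX$ that is smooth over $\BB$, and the fibers $X_\nu=X_\nu(\DD)$ carry $\At$-invariant symplectic forms. The variety $\XX$ is equivariantly projective over an affine variety, with ample line bundle $L=\bigotimes_{Z/T}(\det V_{Z^+})^{w_Z}$.
\item[(B2)] If $d_{E^-}=d_{E^+}$ for all $E$, then the $A_E$ are invertible and $X_\nu$ is a Nakajima quiver variety. Its vertices are the gaps between consecutive NS5 branes, and each D5 brane contributes a framing line.
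\end{itemize}
The bow variety is $X(\DD)=X_0$. Every stability chamber and every chamber of cocharacters contains injective integral functions, so our assumption on $\theta$ and $\sigma$ is no restriction of the generic case.

\subsection{Hanany--Witten transition}

This operation exchanges adjacent branes $Z$ and $E$, along with their translates. If $d_1,d_2,d_3$ are the multiplicities on the three segments involved, the new middle multiplicity is $d_1+d_3+1-d_2$. By \cite[Prop.~7.1]{NT} the transition induces an $\At$-equivariant isomorphism of the varieties $X_\nu$, for the same $\theta$ and $\nu$. The outer bundles do not change, and in equivariant K-theory the new middle bundle is
\begin{equation}\label{eq:HW}
V_1+V_3+u_E-V_2 .
\end{equation}
If the new multiplicity is negative, the variety is empty.

The set $\BCT(\DD)$ does not change either. Keeping a table fixed creates or deletes the tie $(Z,E)$, and the sums $\sum_{E'}d_x^{E'}u_{E'}$ then transform by the rule \eqref{eq:HW}.

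\subsection{Torus-fixed points}

The next two statements are variants of results in \cite[\S4 and App.~A]{NakSatake}. We prove them in the form that we need. For a subtorus $\At'\subset\At$, group the D5 branes into \emph{classes} according to the restriction of $u_E$ to $\At'$. If $t$ is trivial on $\At'$, the classes are $T$-invariant. Otherwise each class is finite and disjoint from its other translates.

\begin{lemma}\label{lem:columns}
There is an equivariant isomorphism $X_\nu^{\At'}\cong\bigsqcup\prod_K X_\nu(\DD_K)$, where $K$ runs over the classes modulo $T$. Here $\DD_K$ is a diagram with all the NS5 branes of $\DD$ and the D5 branes in $K$, affine if $K$ is infinite and of finite type otherwise. The union runs over all choices of multiplicities that, summed over all classes, give those of $\DD$. The spaces of the factor $K$ are the corresponding $\At'$-weight spaces of the $V_x$.
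\end{lemma}

\begin{proof}
At a fixed point, $\At'$ acts on the $V_x$. The maps $A,B,C,D$ preserve weights, $\phi$ multiplies them by $t$, and $a_E,b_E$ involve only the weight $u_E$. On any other weight space $A_E$ intertwines the maps $B$, so it is bijective by (S1) and (S2), and we use it to erase $E$. The weights that differ from all $u_E$ span a balanced direct summand without framing, which vanishes by (i) and (ii). So $V$ is a direct sum of representations of the $\DD_K$ and their translates. The summands are stable because $V$ is.

Conversely, form such a sum from stable summands. It satisfies (S1) and (S2). Suppose that $S$ violates (i). The invariant subspaces that are killed by the $b_E$ and have the dimension vector of $S$ form a projective variety with an $\At'$-action. By Borel's fixed point theorem we may assume that $S$ is graded. Since the $A_E$ are injective on $S$, every graded piece is balanced, and $\theta(S)$ is the sum of the values of $\theta$ on the pieces, taken modulo $T$. Then one piece violates (i), a contradiction. Condition (ii) is checked in the same way.
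\end{proof}

\begin{proposition}\label{prop:fixed}
The fixed locus $\XX^\sigma=\XX^{\At}$ is the disjoint union of sections $\nu\mapsto M(\nu)$ of $\XX\to\BB$, one for each $M\in\BCT(\DD)$. At $M(\nu)$, the joint spectrum of $\At$ and $B_x$ on $V_x$ consists of the pairs $(u_E,\nu_Z)$, where $(Z,E)$ runs over the ties covering $x$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:columns} to the image of $\sigma$. The classes are single branes, so consider a diagram of finite type with one D5 brane $E$. A Hanany--Witten transition changes $d_{E^-}-d_{E^+}$ by one, and this difference is $\leq0$ when $E$ is at the left end and $\geq0$ when it is at the right end. So either we meet a negative multiplicity, and there are neither points nor tables, or we reach a type A quiver variety with one-dimensional framing. For generic parameters, such a variety is a point if its weight occurs in the corresponding fundamental representation, and is empty otherwise \cite[\S\S4, 10]{Nak94}. The weights of an exterior power are 01 vectors, so this says precisely that there is a point if and only if there is a table.

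By \eqref{eq:moment}, the ratio of the characteristic polynomials of $B_{Z^+}$ and $B_{Z^-}$ is a power of the linear factor with root $\nu_Z$. Moving toward $E$ from the two ends of the line gives the stated spectrum.

For general $\DD$ we conclude that $X_\nu^\sigma$ is in bijection with $\BCT(\DD)$ for each $\nu$. The label is determined by the weights of the $V_x$, so it is locally constant on $\XX^\sigma$. As $\XX^\sigma$ is smooth over $\BB$, the locus with a given label maps isomorphically onto $\BB$.
\end{proof}

In particular, $H(M)$ is the $\sigma$-weight of $L$ at $M(\nu)$. The label of a fixed point is determined by the $\sigma$-weights of the $V_x$. Hence Hanany--Witten transitions preserve labels, and the isomorphism of Lemma~\ref{lem:columns} sends $M$ to the tuple of submatrices $M_K$.

\section{The geometric Bruhat order}\label{sec:order}

\subsection{Geometric Bruhat order}

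The arguments of this section need only the following structure.

\begin{definition}
An \emph{admissible family} is a smooth morphism $\XX\to\BB$ to a vector space, with symplectic fibers $X_\nu$, an action of a torus $\Tt=\At\times\Cs_\hbar$, and a cocharacter $\sigma$ of $\At$, such that:
\begin{enumerate}
\item $\At$ preserves each fiber and its symplectic form, and $\Cs_\hbar$ scales $\BB$ by a positive character $\hbar$;
\item there is an equivariant projective morphism $\pi$ from $\XX$ to an affine variety, with an equivariant ample line bundle $L$;
\item $\XX^\sigma$ is a finite disjoint union of sections $\nu\mapsto f(\nu)$.
\end{enumerate}
\end{definition}

Bow varieties give admissible families by (B1) and Proposition~\ref{prop:fixed}. A conical symplectic resolution $X$ as in Theorem~\ref{thm:B} also gives one. Its universal Poisson deformation over $H^2(X;\C)$ satisfies (1) and (2) and has affine general fiber \cite{Namikawa}, \cite[\S2]{BPW}. Each component of $\XX^\sigma$ is \'etale over $\BB$ and is contracted by $\Cs_\hbar$ to a point, so it is a section.

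For a section $f$, put
\[
\Att(f)=\{x\in\XX:\lim_{z\to0}\sigma(z)x\in f(\BB)\},\qquad \Att_\nu(f)=\Att(f)\cap X_\nu .
\]
Let $\leq_\nu$ be the transitive closure of the relation $g(\nu)\in\overline{\Att_\nu(f)}$. The \emph{geometric Bruhat order} on $X=X_0$ is ${\leqgb}={\leq_0}$. Theorem~\ref{thm:A} now takes its precise form.

\begin{theorem}\label{thm:main}
For every diagram $\DD$ of finite or affine type, and all $\theta$ and $\sigma$, the orders $\leqgb$ and $\leqsb$ on $\BCT(\DD)$ coincide.
\end{theorem}

\subsection{Flow lines and deformations}

We may treat each connected component of $\XX$ separately, so let the fibers have dimension $2N$. Exactly $N$ tangent weights of $X_\nu$ at $f(\nu)$ are positive. By \cite{BiB}, the set $\Att(f)$ is locally closed and is a bundle of affine $N$-spaces over $\BB$. In particular, it is an irreducible \emph{affine} variety. The union of the sets $\Att(f)$ is closed, because it is the preimage under $\pi$ of the closed set of points that have a limit.

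A \emph{flow line} from $f$ to $g$ is a nontrivial $\sigma$-orbit in some $X_\nu$, with limits $f(\nu)$ as $z\to0$ and $g(\nu)$ as $z\to\infty$. Let $H(f)$ be the $\sigma$-weight of $L$ along $f$. Since $L$ is ample, a flow line from $f$ to $g$ forces $H(f)>H(g)$.

\begin{lemma}\label{lem:flow}
If $g(\nu)\in\overline{\Att(f)}$, then a chain of flow lines in $X_\nu$ leads from $f$ to $g$. Consequently $\leq_\nu$ is generated by the flow lines in $X_\nu$. It is also generated by those flow lines that are $\At$-orbits.
\end{lemma}

\begin{proof}
Put $Y=\overline{\Att(f)}$, and let $g\neq f$. By Lemma~\ref{lem:A1}, $g(\nu)$ is the limit as $z\to\infty$ of a nontrivial orbit in $Y$, which necessarily lies in $X_\nu$. This orbit also has a limit $k(\nu)\in Y$ as $z\to0$, and $H(k)>H(g)$. Repeat with $k$. The process stops, and it can only stop at $f$. The second claim follows, since a flow line from $f$ to $g$ puts $g(\nu)$ in $\overline{\Att_\nu(f)}$.

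If $x$ lies on a flow line from $f$, then $\pi(x)=\pi(f(\nu))$, and this point is fixed by $\At$. So $\overline{\At x}$ is projective, and Lemma~\ref{lem:A2} gives the last claim.
\end{proof}

\begin{theorem}\label{thm:walls}
In an admissible family the following hold.
\begin{enumerate}
\item If $g\leq_\nu f$ for some $\nu$, then $g\leq_0f$.
\item If $f$ covers $g$ for $\leq_0$, then there is a closed irreducible subvariety $\mathfrak H\subset\BB$ of codimension at most one such that $g\leq_\nu f$ for all $\nu\in\mathfrak H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=\overline{\Att(f)}$. It is closed and $\Tt$-invariant. So $g(\nu)\in Y$ implies $g(0)\in Y$, and (1) follows from Lemma~\ref{lem:flow}.

In (2), the cover relation gives $g(0)\in Y\setminus\Att(f)$. Let $W$ be any irreducible component of $Y\setminus\Att(f)$ through $g(0)$. It is $\Tt$-invariant. The complement of an affine open subset of a variety has pure codimension one \cite[Cor.~21.12.7]{EGA}, so
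\[
\dim W=N+\dim\BB-1 .
\]
The finitely many sets $\Att(k)$ cover $Y$. Hence $W\cap\Att(k)$ is dense in $W$ for some $k\neq f$. Let $\mathfrak H$ be the image of $W\cap\Att(k)$ in $\BB$. Since $W$ is closed and $\sigma$-invariant,
\[
\mathfrak H=\{\nu:k(\nu)\in W\}.
\]
Thus $\mathfrak H$ is closed, irreducible and $\Cs_\hbar$-invariant, so it contains $0$. The fibers of $\Att(k)\to\BB$ have dimension $N$, so $\dim\mathfrak H\geq\dim\BB-1$.

By Lemma~\ref{lem:flow}, $k<_\nu f$ for all $\nu\in\mathfrak H$. The same lemma gives $g\leq_0k$, because $g(0)\in W\subset\overline{\Att(k)}$. So $g\leq_0k<_0f$, and the cover relation forces $k=g$.
\end{proof}

\subsection{Stable envelopes}

Let $e_f$ be the $\Tt$-equivariant Euler class of the repelling part of the tangent space of $X$ at $f(0)$. Up to sign, the stable envelope $\Stab(f)\in H^{2N}_{\Tt}(X)$ is the unique class that is supported on $\bigcup_{k\leqgb f}\Att_0(k)$, restricts to $e_f$ at $f(0)$, and has degree less than $N$ in the variables of $\At$ at the other fixed points \cite[\S3.3]{MO}.

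\begin{theorem}\label{thm:stab}
Suppose that some fiber of an admissible family contains no flow line. If $f$ covers $g$, then $\Stab(f)|_g\neq0$. Hence $\leqgb$ is the transitive closure of the relation $\Stab(f)|_g\neq0$.
\end{theorem}

\begin{proof}
If $X$ has no flow line, there is nothing to prove. Otherwise restrict the family to the line in $\BB$ spanned by a point whose fiber has none. We may thus assume that $\BB=\C$ and, by scaling, that all flow lines lie in $X$. Put $Y=\overline{\Att(f)}$.

As in \cite[\S3.7]{MO}, we have $\Stab(f)=\pm[Y]|_X$. Indeed, the support condition follows from Lemma~\ref{lem:flow}, and the restriction at $f(0)$ is $e_f$. For $k\neq f$, the $\At$-equivariant restriction of $[Y]$ to $k(\nu)$ does not depend on $\nu$, and it vanishes for $\nu\neq0$. So $[Y]|_{k(0)}$ is divisible by $\hbar$, which gives the degree bound.

Now let $f$ cover $g$. In the proof of Theorem~\ref{thm:walls} we must have $\mathfrak H=\{0\}$. Hence the only component of $Y\setminus\Att(f)$ through $g(0)$ is $W=\overline{\Att_0(g)}$. Choose a $\Tt$-eigensection $s$ of some power $L^j$, $j>0$, with $s(f(0))\neq0$. Its zero locus is closed and $\Tt$-invariant and misses $f(0)$, so it misses $\Att(f)$. On the other hand, $s$ vanishes at $g(0)$, because $H(g)\neq H(f)$. So near $g(0)$ the divisor of $s$ on $Y$ is $o\,[W]$ for an integer $o>0$. Restricting this equality of equivariant cycles to $g(0)$ gives
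\[
j\,\bigl(c_1(L)|_{g(0)}-c_1(L)|_{f(0)}\bigr)\,[Y]|_{g(0)}=o\,[W]|_{g(0)}=o\,\hbar\,e_g\neq0 .
\]
The last claim follows from this and the support condition.
\end{proof}

The hypothesis holds for conical resolutions because the general fiber is affine. It holds for bow varieties by Proposition~\ref{prop:rows} below, applied to an injective $\nu$, since a diagram with a single NS5 brane has at most one table. So Theorems~\ref{thm:walls} and~\ref{thm:stab} give Theorem~\ref{thm:B}. The transitive closure cannot be omitted there, see Counterexample~\ref{cex:stab}.

\section{The proof via deformation}\label{sec:proof}

\subsection{Splitting the rows}

Given $\nu\in\BB$, group the NS5 branes into \emph{classes} according to the value of $\nu$. The classes are $T$-invariant if $\delta=0$. Otherwise each is finite and disjoint from its other translates. The decomposition in the next proof is a form of the factorization property of bow varieties \cite{NT}.

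\begin{proposition}\label{prop:rows}
We have $M'\leq_\nu M$ if and only if, for every class $K$, the matrices $M'_K$ and $M_K$ are tables of the same diagram $\DD_K$, and $M'_K\leqgb M_K$.
\end{proposition}

\begin{proof}
Define the $\DD_K$ using $M$. Let $Y\subset X_\nu$ be the locus where every $B_x$ has the same characteristic polynomial as at $M(\nu)$. The coefficients of these polynomials are invariant functions, so chains of flow lines starting at $M(\nu)$ stay in $Y$. By Proposition~\ref{prop:fixed}, $M'(\nu)\in Y$ if and only if $M'_K\in\BCT(\DD_K)$ for all $K$. Likewise, the locus $Y_K\subset X(\DD_K)$ where all $B_x$ are nilpotent contains all fixed points and flow lines. In a product, flow lines generate the product order. So it suffices to construct a $\sigma$-equivariant isomorphism
\[
Y\cong\prod_{K\text{ modulo }T}Y_K
\]
that sends $M'(\nu)$ to the tuple of the $M'_K$.

For $V\in Y$, let $V^c_x$ be the generalized eigenspaces of $B_x$. Each eigenvalue $c$ is the value of $\nu$ on a class $K$. The maps $C$ and $D$ preserve $V^c$, and $\phi$ carries $V^c$ to $V^{c+\delta}$. At a D5 brane $E$, write the maps in blocks $a^c$, $b^c$ and $A^{c'c}:V^c_{E^+}\to V^{c'}_{E^-}$. The first equation in \eqref{eq:moment} becomes
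\[
B_{E^-}A^{c'c}-A^{c'c}B_{E^+}=-a^{c'}b^c .
\]
For $c'=c$ this is the same equation for $V^c$. For $c'\neq c$, the left side is an invertible linear function of $A^{c'c}$. So there is a unique solution, and it is a linear combination of the maps $B_{E^-}^i\,a^{c'}b^c\,B_{E^+}^j$. Thus giving $V$ is equivalent to giving the $V^c$ for $c$ modulo $\Z\delta$. Moreover, the off-diagonal blocks vanish on every $B$-invariant subspace killed by $b_E$, and their images lie in every $B$-invariant subspace containing the image of $a_E$.

A $B$-invariant subspace is the direct sum of its intersections with the $V^c$. By the previous paragraph, (S1) and (S2) hold for $V$ if and only if they hold for all $V^c$. For the same reason, the invariant subspaces killed by the $b_E$, or containing the images of the $a_E$, are exactly the periodic direct sums of such subspaces of the $V^c$. The maps $A_E$ are injective on the former and surjective on the quotients by the latter. So a sum is balanced if and only if its summands are, and $\theta$ is additive. Hence $V$ is stable if and only if all $V^c$ are stable.

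Finally, if $\nu_Z\neq c$, then $C_ZD_Z$ and $D_ZC_Z$ are invertible on $V^c$. Identify the two sides of $Z$ by $C_Z$. Then $D_Z=\nu_Z-B$ is determined, and we may erase $Z$. Invariant subspaces have the same dimension on both sides of $Z$, so the values of $\theta$ on them do not change. After subtracting $c$ from all $B_x$, we have a point of $Y_K$.

All these steps are algebraic, reversible and equivariant. The labels match by the description of the joint spectrum in Proposition~\ref{prop:fixed}.
\end{proof}

\subsection{Erasing branes}

Call a set of branes of the same kind \emph{small} if it is a single $T$-orbit, or if it consists of at most two branes that lie in different $T$-orbits.

\begin{proposition}\label{prop:reduce}
Suppose that Theorem~\ref{thm:main} holds for all diagrams $\DD_K$ arising from a table of $\DD$ and a small set $K$ of NS5 branes. Then it holds for $\DD$. The same is true with D5 branes in place of NS5 branes.
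\end{proposition}

\begin{proof}
Call the hyperplanes $\nu_Z=\nu_{Z'}$ in $\BB$, for $Z\neq Z'$, \emph{walls}. In affine type, $\delta=0$ is one of them. If $\nu$ lies on at most one wall, its classes are small. By Proposition~\ref{prop:rows}, the hypothesis and Section~\ref{sec:sub}, the order $\leq_\nu$ is then generated by the interchanges whose rows satisfy $\nu_{Z_1}=\nu_{Z_2}$.

Every interchange occurs in this way for some such $\nu$. So it is a relation of $\leqgb$, by Theorem~\ref{thm:walls}(1). Conversely, let $M$ cover $M'$ for $\leqgb$. The subvariety $\mathfrak H$ of Theorem~\ref{thm:walls}(2) is not a countable union of subvarieties of codimension at least two in $\BB$. So it contains a point $\nu$ lying on at most one wall. From $M'\leq_\nu M$ we get $M'\leqsb M$.

For D5 branes, let $\At'\subset\At$ be a subtorus of codimension one. The characters that are trivial on $\At'$ have rank one, so its classes are small. By Lemma~\ref{lem:columns} and the hypothesis, the flow lines in $X^{\At'}$ generate the same order as the interchanges whose columns satisfy $u_{E_1}=u_{E_2}$ on $\At'$. Every interchange occurs in this way for some $\At'$, and every one-dimensional $\At$-orbit lies in some $X^{\At'}$. Lemma~\ref{lem:flow} completes the proof.
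\end{proof}

\subsection{The two basic cases}

\begin{lemma}\label{lem:22}
Theorem~\ref{thm:main} holds in finite type with at most two branes of each kind.
\end{lemma}

\begin{proof}
Two tables of one diagram have the same row and column sums. So either there is at most one table, or the tables are $I_2$ and $L_2$. In the second case, Hanany--Witten transitions put the D5 branes between the NS5 branes, and the three multiplicities become $1$. By (B2) the variety is $T^*\Pe^1$, whose zero section joins the two fixed points. Both this flow line and the interchange go in the direction of decreasing height.
\end{proof}

The next case is the known one of the Hilbert scheme, see \cite{NakJack}. We include the short argument.

\begin{lemma}\label{lem:hilb}
Theorem~\ref{thm:main} holds in affine type with $m=n=1$.
\end{lemma}

\begin{proof}
By Hanany--Witten transitions we may assume that all multiplicities equal $d$. By (B2), $X$ is the Hilbert scheme of ideals of colength $d$ in $\C[y_1,y_2]$. (If $\theta$ is decreasing, transpose all maps.) The torus acts with opposite weights on $y_1$ and $y_2$. At a monomial ideal, the weight spaces of $V_x$ correspond to the diagonals of its Young diagram. So, after naming the variables suitably, Proposition~\ref{prop:fixed} identifies the table of $\lambda$ in Example~\ref{ex:partitions} with the ideal $I_\lambda=(y_1^{\lambda_{k+1}}y_2^k:k\geq0)$.

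Flow lines and interchanges both lower $H$, and $H$ is strictly monotone for dominance. Dominance is generated by moving single boxes. It therefore suffices to check two properties of each kind of step: its ends are comparable in dominance, and every move of a single box is such a step, in one direction or the other. For interchanges both properties follow from Example~\ref{ex:partitions}.

Suppose that $\lambda$ and $\mu$ differ by moving one box, and let $v,v'$ be the monomials of the two boxes. The ideals $I_{\lambda\cup\mu}+(\alpha v+\beta v')$, for $[\alpha:\beta]\in\Pe^1$, form an invariant curve joining $I_\lambda$ and $I_\mu$.

Conversely, let $I$ lie on a flow line. Its support is constant along the closure of the flow line, so it is the origin. Put $V=\C[y_1,y_2]/I$ and $\lambda_{k+1}=\dim y_2^kV/y_2^{k+1}V$. Then $\lambda$ is a partition, and its monomials form a basis of $V$. Modulo $I$, the monomial $y_1^{\lambda_{k+1}}y_2^k$ is a combination of basis monomials $y_1^iy_2^{k'}$ with $k'>k$ and $i<\lambda_{k+1}$. So $I_\lambda$ is the initial ideal of $I$ for the weight $(1,-1)$, and it is one end of the flow line. The colength of $I+(y_2^k)$ is $\lambda_1+\dots+\lambda_k$ along the flow line, and it is upper semicontinuous. Hence the partition at the other end dominates $\lambda$.
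\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We apply Proposition~\ref{prop:reduce} four times.
\begin{enumerate}
\item In finite type with at most two NS5 branes, erasing D5 branes reduces the claim to Lemma~\ref{lem:22}.
\item In finite type, erasing NS5 branes reduces it to (1).
\item In affine type with $m=1$, erasing D5 branes reduces it to (2) and Lemma~\ref{lem:hilb}.
\item In affine type, erasing NS5 branes reduces it to (2) and (3). \qed
\end{enumerate}

\section{Consequences}\label{sec:cons}

\subsection{Mirror symmetry}

The 3d mirror $\DD^!$ is obtained by exchanging the two kinds of branes. Keeping the ties gives a bijection $M\mapsto M^!$ of fixed points, with $M^!_{E,Z}=1-M_{Z,E}$.

\begin{corollary}\label{cor:mirror}
Equip $\DD^!$ with the stability condition $\sigma$ and the cocharacter $\theta$. Then $M'\leqgb M$ if and only if $M^!\leqgb (M')^!$.
\end{corollary}

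\begin{proof}
Transposing and complementing exchanges $L_2$ and $I_2$, so it reverses all interchanges. Apply Theorem~\ref{thm:main} to both diagrams.
\end{proof}

For increasing $\theta$ and $\sigma$, both varieties have the standard stability condition, and this is the strong order reversal conjectured in \cite{LR}.

\subsection{Cyclic quiver varieties}

Theorem~\ref{thm:main}, (B2) and Example~\ref{ex:partitions} give the following.

\begin{corollary}\label{cor:hooks}
For a cyclic quiver variety with arbitrary framing, generic stability condition and generic cocharacter, the geometric order on multipartitions is generated by the rim hook moves that lower $H$.
\end{corollary}

Rim hook moves of this kind also govern the Jantzen sum formula for cyclotomic $q$-Schur algebras \cite{JM}.

The case $m=1$ is that of the Gieseker spaces. Korb \cite{Korb} writes $\Lambda\triangleright\Lambda'$ if $\Lambda'$ is reached from $\Lambda$ by translating skew shapes, within one component or between two, each time lowering the shifted contents. The shifted contents are the normalized $\sigma$-weights of the boxes. He proves that $\triangleright$ implies the geometric relation.

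\begin{corollary}
On a Gieseker space, the geometric order equals Korb's order $\triangleright$. It is already generated by translations of rim hooks.
\end{corollary}

\begin{proof}
It suffices to factor an interchange into translations of rim hooks that lower $H$. If it changes only one partition, it factors into moves of single boxes by the proof of Lemma~\ref{lem:hilb}. Otherwise its columns lie in different $T$-orbits. Ignore the rows in which the two columns agree. The interchange transposes two letters of a word in $(0,1)$ and $(1,0)$, so it factors into adjacent transpositions in the same direction. For an adjacent transposition the two columns agree in all intermediate rows, and so the two rim hooks have the same shape.
\end{proof}

The case $n=1$, $m=\ell$, with the standard $\theta$, gives the components of the $\Z/\ell$-fixed locus in the Hilbert scheme. Their fixed points are the partitions with a given size and $\ell$-core. By Corollary~\ref{cor:hooks} and Example~\ref{ex:partitions}, the geometric order implies dominance (for the appropriate sign of $\sigma$), as in \cite[\S7]{Gordon}. The introduction of \cite{Gordon} describes it as the order induced by dominance. The two orders are in fact different.

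\begin{counterexample}
For $\ell\geq2$, let
\[
\lambda=(4\ell-2,\,2\ell-1,\,\ell+1),\qquad \mu=(4\ell-3,\,2\ell,\,\ell,\,1).
\]
Then $\lambda$ dominates $\mu$. Modulo $\ell$, the two boxes of $\lambda\setminus\mu$ have contents $-3$ and $-2$, and so do those of $\mu\setminus\lambda$. Hence $\lambda$ and $\mu$ lie in the same component. The only partitions strictly between them are $(4\ell-3,2\ell,\ell+1)$ and $(4\ell-2,2\ell-1,\ell,1)$. These have different numbers of boxes of residue $-2$ than $\lambda$, so they lie in other components. A chain of interchanges between $\lambda$ and $\mu$ would therefore consist of a single step. But their bead sets differ in four beads, and an interchange moves only two. So $\lambda$ and $\mu$ are incomparable in the geometric order.
\end{counterexample}

\subsection{The transitive closure is needed}

The nonvanishing in Theorem~\ref{thm:stab} does not extend to all comparable pairs.

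\begin{counterexample}\label{cex:stab}
Take the finite type diagram $Z_1,E_1,E_2,Z_2,E_3,Z_3$, with multiplicity $1$ on all bounded segments. Let $\theta$ be increasing and $\sigma_{E_1}<\sigma_{E_3}<\sigma_{E_2}$. Record a fixed point by the weights of $V$ on the two sides of $Z_2$. Two interchanges give
\[
f=(u_{E_2},u_{E_3})>(u_{E_1},u_{E_3})>(u_{E_1},u_{E_1})=g .
\]
The map $D_{Z_2}$ is an $\At$-invariant section of a line bundle whose $\sigma$-weight along $f$ is negative. So it vanishes on $\Att(f)$. It does not vanish at $g(0)$, by condition (ii). Hence $g(0)\notin\overline{\Att(f)}$ and $\Stab(f)|_g=0$.
\end{counterexample}

\appendix

\section{Two lemmas on torus orbits}

Both lemmas are standard, and we include proofs for completeness.

\begin{lemma}\label{lem:A1}
Let $Y$ be an irreducible closed invariant subvariety of a smooth variety with a $\Cs$-action. Let $F\subset Y$ be closed and invariant, and suppose that a dense set of points $x\in Y$ have $\lim_{z\to0}zx\in F$. Then every fixed point $y\in Y\setminus F$ equals $\lim_{z\to\infty}zx$ for some $x\in Y\setminus\{y\}$.
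\end{lemma}

\begin{proof}
By Sumihiro's theorem, $y$ has an invariant affine neighborhood $U=\Spec R$ in $Y$. Invariant functions separate disjoint closed invariant sets, so we may assume that $U$ misses $F$. Grade $R$ so that $r(zx)=z^kr(x)$ for $r\in R_k$. Some $R_k$ with $k<0$ is nonzero, since otherwise every point of $U$ would have its limit as $z\to0$ in $U$.

The morphism $\Proj\bigoplus_{k\leq0}R_k\to\Spec R_0$ is therefore projective and dominant, hence surjective. Its source is covered by the quotients $\Spec R[r^{-1}]_0$ of the open sets $\{r\neq0\}\subset U$, where $r$ is homogeneous of negative degree. So there are such an $r$ and a point $x$ with $r(x)\neq0$ that has the same image as $y$ in $\Spec R_0$. Then $x\neq y$, and $y$ lies in the closure of the orbit of $x$. Since $r(zx)$ is unbounded as $z\to0$, we have $y=\lim_{z\to\infty}zx$.
\end{proof}

\begin{lemma}\label{lem:A2}
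Let a torus $\At$ act on a projective variety $Y=\overline{\At x}$ with an equivariant ample line bundle, and let $\sigma$ be a cocharacter with $Y^\sigma$ finite. Then a chain of flow lines, each of which is an $\At$-orbit, leads from $\lim_{z\to0}\sigma(z)x$ to $\lim_{z\to\infty}\sigma(z)x$.
\end{lemma}

\begin{proof}
The fixed points and the one-dimensional orbits of the toric variety $Y$ correspond to the vertices and edges of its weight polytope. The linear function $\sigma$ is not constant on any edge. The two limits are the vertices where it is largest and smallest. From every vertex other than the lowest there is a descending edge, and following such edges gives the chain.
\end{proof}

The reduction to one-dimensional orbits also appears in \cite[\S4]{BFR}. The argument there extends the orbit map of a rank two torus to $\Pe^1\times\Pe^1$. This is not always possible, as the dense orbit in $\Pe^2$ shows, which is why we use the polytope.

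\end{document}
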